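\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{invariant}{Invariant}

\title{Minimum-Cost Arborescences in $O(m+n\log\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum-cost arborescence is a cheapest spanning tree of a directed graph
whose edges all point away from a given root. Fibonacci heaps give the same
$O(m+n\log n)$ bound for this problem as for shortest paths. For integer
costs on the word RAM, Thorup improved the shortest path bound to
$O(m+n\log\log n)$. For arborescences, the improvements known since 2004 pay
a non-constant price for every edge: Mendelson, Tarjan, Thorup and Zwick
obtained $O(m\log\log n)$ deterministic time and $O(m\sqrt{\log\log n})$
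expected time. We close this gap with a deterministic linear-space algorithm
that runs in $O(m+n\log\log n)$ time. This is optimal for every graph of
average degree $\Omega(\log\log n)$. The algorithm adapts the base sets and
buffered levels that Wei and Yi used to reduce external priority queues to
sorting.
\end{abstract}

\section{Introduction}

An arborescence of a directed graph is a spanning tree in which every edge
points away from a given root. Finding one of minimum cost is the directed
version of the minimum spanning tree problem, and is one of the classical
problems of combinatorial optimization~\cite{CL,Edm,Bock}. On a graph with
$n$ vertices and $m$ edges, Fibonacci heaps solve both this problem and the
shortest path problem in $O(m+n\log n)$ time~\cite{GGST,FT}. With integer
costs the two bounds have come apart. Thorup~\cite{Tho04} designed an integer
priority queue with constant-time decrease-key and $O(\log\log n)$-time
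deletion, which runs Dijkstra's algorithm in $O(m+n\log\log n)$ time. For
arborescences, Mendelson, Tarjan, Thorup and Zwick~\cite{MTTZ} showed how to
meld integer priority queues, and obtained $O(m\log\log n)$ deterministic
time and $O(m\sqrt{\log\log n})$ expected time. Their algorithm pays for a
full queue operation on every edge, so linear time was known only for
$m=\Omega(n\log n)$.

In this paper we show that Thorup's bound holds for arborescences too. There
are two obstacles. First, Edmonds' algorithm melds queues, which a queue that
partitions its keys by value does not do naturally. Second, it may discard
$\Theta(m)$ edges from its queues, whereas Dijkstra's algorithm makes only
$n$ deletions. Gabow, Galil, Spencer and Tarjan~\cite{GGST} avoid the extra
deletions by moving a node from one Fibonacci heap to another together with
its subtree, an operation with no evident counterpart in an integer queue. We
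keep the deletions and make them cheaper. In the lighter of two melded
queues, they are absorbed by base sets of logarithmic size. In the heavier
one, they are performed as a batch, and the costs of these batches telescope.

\subsection{Our results}

We work on the standard word RAM. A word has $w\ge\log(m+n)$ bits, each edge
cost is an integer that fits in a word, and the usual instructions, including
multiplication, take constant time. As is customary, constants that depend
only on $w$ are given. Integers of $O(w)$ bits can be handled with constant
overhead. Logarithms are binary. We prove the following.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with $n$ vertices, $m$ edges and integer costs,
and let $r$ be a vertex from which every vertex is reachable. A minimum-cost
arborescence rooted at $r$ can be computed deterministically in
$O(m+n\log\log n)$ time and $O(m)$ space.
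\end{theorem}

The best previous deterministic bound that we know of is
$O(\min\{m\log\log n,\,m+n\log n\})$. Theorem~\ref{thm:main} is never worse,
and is asymptotically better throughout the range $\omega(n)\le m\le o(n\log
n)$. Within this range it also beats the randomized bound of~\cite{MTTZ} once
$m=\omega(n\sqrt{\log\log n})$. For $m=o(n\sqrt{\log\log n})$ that randomized
bound remains the better one. A maximum-weight branching is found by negating
the weights and adding a root with a zero-cost edge to every vertex, so we
also obtain:

\begin{corollary}
If $m=\Omega(n\log\log n)$, minimum-cost arborescences and maximum-weight
branchings with integer weights can be computed in deterministic linear time.
\end{corollary}

Any improvement of Theorem~\ref{thm:main} would also improve Thorup's bound
for computing the distance from $r$ to a vertex $t$ under non-negative costs.
This follows from a folklore reduction: after adding a zero-cost edge from
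$t$ to every other vertex, the minimum cost of an arborescence equals that
distance.

The proof of Theorem~\ref{thm:main} uses a priority queue in which deletions
become cheaper when they are made together.

\begin{theorem}\label{thm:queue}
There is a deterministic integer priority queue that supports insertion,
decrease-key and findmin in $O(1)$ amortized time, and deletes any $k\ge1$
given items in
$O\bigl(k+k\log\frac{\log 2N}{\log 2k}\bigr)$ amortized time. Here $N$ is the
number of insertions and decrease-keys so far, and the space is $O(N+1)$.
\end{theorem}

We use two published results as black boxes.

\begin{fact}[Han and Thorup~\cite{HT}]\label{fact:split}
A set of $z$ distinct $O(w)$-bit integers can be partitioned
deterministically, in $O(z)$ time and space, into a sequence of pieces of
size at most $\sqrt z$, such that every integer in a piece is smaller than
every integer in the next piece.
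\end{fact}

\begin{fact}[P\u{a}tra\c{s}cu and Thorup~\cite{PT}]\label{fact:small}
A set of $O(w)$ integers of $O(w)$ bits can be maintained deterministically
in linear space, with constant time for insertion, deletion, minimum and
predecessor search.
\end{fact}

We call a set maintained by Fact~\ref{fact:small} a \emph{small set}.

\subsection{Related work}

The contraction algorithm for arborescences is due to Chu and Liu~\cite{CL},
Edmonds~\cite{Edm} and Bock~\cite{Bock}. Tarjan~\cite{Tar} implemented it in
$O(\min\{m\log n,n^2\})$ time, and Camerini, Fratta and Maffioli~\cite{CFM}
showed how to recover the tree from the contractions. Gabow et
al.~\cite{GGST} reached $O(m+n\log n)$. We take their growth path, and our
record stacks and overlap lists are versions of their exit lists and passive
sets. The optimality proof that we include is the standard duality
argument~\cite{Edm,Ful}. Integer costs were studied by Mendelson, Thorup and
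Zwick~\cite{MTZ}, whose bounds were sharpened in~\cite{MTTZ}. For undirected
graphs, Fredman and Willard~\cite{FW} obtained linear time using atomic
heaps, the forerunner of Fact~\ref{fact:small}. Recent shortest path
algorithms for real costs~\cite{DMSY,GZ} beat Fibonacci heaps on sparse
graphs, but their bounds are larger than the integer bounds above.

Our starting point is the reduction from priority queues to sorting of Wei
and Yi~\cite{WY}, which carries a reduction of Thorup~\cite{Tho07} over to
external memory. Its key idea is that a key can afford to be moved
logarithmically many times if it travels inside a \emph{base set} of
logarithmic size, of which only a pointer is moved. The base sets are
arranged in levels by value. New keys wait in a buffer at their level until a
black box distributes them, and the levels are balanced by push and pull
operations. We use this idea twice: between queues, to meld them, and inside
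a queue, with splitting in place of sorting as the black box.

Obtaining constant-time decrease-key from Fact~\ref{fact:split} and levels of
doubly exponential size is Thorup's idea~\cite{Tho04}, and the case $k=1$ of
Theorem~\ref{thm:queue} is implied by his result. What we add there is the
dependence on $k$. It is an integer analogue of the $O(k+k\log(N/k))$ bound
that Cheriton and Tarjan~\cite{CT} obtained for lazy deletion from
comparison-based heaps.

\section{Structure}

This section presents the data that the algorithm maintains.
Section~\ref{sec:ops} gives the operations and proves them correct, and
Section~\ref{sec:analysis} bounds their cost.

We assume $n\ge2$ and prepare the graph in $O(m)$ time. We remove loops and
edges into $r$, and use bucket sorting to keep only a cheapest edge from each
set of parallel edges. Every arborescence has $n-1$ edges, so we may add a
constant to all costs to make them non-negative. Finally we add an edge
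$(v,r)$ of cost zero for each $v\ne r$; no arborescence rooted at $r$ uses
these. From now on $G=(V,E)$ is strongly connected, $n\le m\le n^2$, and each
cost $c(e)$ lies in $[0,C]$, where $C$ has $O(w)$ bits.

An edge $(x,v)$ has \emph{tail} $x$ and \emph{head} $v$. It \emph{enters} a
set $Y$ if $v\in Y$ and $x\notin Y$. The algorithm assigns numbers $y(Y)$ to
certain sets $Y$. The \emph{reduced cost} $\bar c(e)$ is $c(e)$ minus the sum
of the numbers assigned so far to the sets that $e$ enters.

\paragraph{Groups.}
The algorithm keeps a sequence $Z_1,\dots,Z_h$ of disjoint vertex sets,
called \emph{groups}. The \emph{weight} $W(Z)$ of a group is the sum of the
in-degrees in $G$ of its vertices. Put $K=\lceil\log m\rceil$. A group is
stored as a tree with four layers: a \emph{header}, its \emph{base sets},
their \emph{packets}, and their \emph{slots}.

Each vertex owns one slot for each of its incoming edges. A slot holds at
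most one edge. The slots of a vertex are divided once and for all into
packets of exactly $K$ slots and at most one non-empty \emph{short} packet
with fewer. The weight of a base set is the number of slots below it, whether
or not they hold edges. One base set of the group is \emph{open}, and it may
have weight zero. The others are \emph{closed}. A node is \emph{vacant} if no
edge is held at or below it.

Every node stores its parent, a list of its children and an integer
\emph{offset}; headers and base sets also store their weights. The
\emph{value} of a non-vacant slot is its offset. The value of a non-vacant
packet or base set is its offset plus the least value of a non-vacant child.
Each packet and each base set keeps its non-vacant children in a small set,
ordered by value with ties broken by address. The header keeps the non-vacant
closed base sets, keyed by value, in a queue as in Theorem~\ref{thm:queue}.

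A vertex $x$ \emph{touches} a group $Z$ if $x\in Z$ or some edge from $x$
enters $Z$. Each vertex has a stack of \emph{records}, and each group has an
\emph{overlap list} of vertices. We maintain three invariants.

\begin{invariant}\label{inv:edges}
If $x\notin Z$ touches the group $Z$, exactly one slot of $Z$ holds an edge
with tail $x$. This is an edge of least reduced cost from $x$ into $Z$, and
its reduced cost is the sum of the offsets on the path from the slot to the
header. All other slots of $Z$ are vacant.
\end{invariant}

\begin{invariant}\label{inv:records}
The stack of $x$ has one record for each group that $x$ touches, in the order
of the groups, with the latest on top. The record for $Z$ is a marker if
$x\in Z$, and otherwise points to the slot of Invariant~\ref{inv:edges}. The
overlap list of $Z$ consists of the vertices that touch both $Z$ and some
later group.
\end{invariant}

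\begin{invariant}\label{inv:weights}
An open base set has weight less than $K$ and contains only short packets. A
closed base set has weight at least $K$ and less than $2K$.
\end{invariant}

Since $K=O(w)$, the small sets are within the size allowed by
Fact~\ref{fact:small}. Following parent pointers gives the group of a slot,
of a vertex or of a record in $O(1)$ time.

\paragraph{The queue.}
An insertion or a decrease-key creates a \emph{live entry} for its item. A
decrease-key or a deletion marks the previous entry of the item \emph{dead}
and leaves it where it is. We append a serial number to the key of each
entry, so that all entry keys are distinct. A decrease-key that does not
strictly lower the key is ignored.

Define $b_0=64$ and $b_{i+1}=\lfloor b_i^{3/2}\rfloor$. Then
\begin{equation}\label{eq:b}
b_{i+1}\ge 8b_i,\qquad b_{i+1}\ge b_i^{4/3},\qquad 4b_{i+1}+2b_i\le b_i^2 .
\end{equation}
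The entries are divided among levels $0,1,2,\dots$ by \emph{separators}
$-\infty=p_0\le p_1\le p_2\le\cdots$. Initially $p_i=+\infty$ for $i\ge1$,
and a level is allocated when it is first used. A level consists of an
unsorted \emph{buffer} and a list of non-empty \emph{buckets}. A bucket is an
unsorted linked list of entries, stored with its size and its least key.
Sizes and least keys always take dead entries into account. One small set
holds the pairs $(p_i,i)$ with $p_i$ finite, and another holds the indices of
the non-empty levels. Thus the level of a key and the lowest non-empty level
are found in $O(1)$ time. Between operations the queue satisfies the
following.

\begin{invariant}\label{inv:order}
The keys in level $i$ lie in $[p_i,p_{i+1})$. Every key in a bucket is
smaller than every key in the next bucket.
\end{invariant}

\begin{invariant}\label{inv:size}
Level $i$ has at most $4b_{i+1}$ entries, counting its buffer. Each of its
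buckets has at most $4b_i$ entries, and each but the last has at least $b_i$.
\end{invariant}

\begin{invariant}\label{inv:head}
If the queue has a live entry, then level $0$ has one.
\end{invariant}

The reason for this design is as follows. We meld two groups by moving the
base sets of the lighter group into the heavier one. A slot is on the lighter
side at most $\log m$ times, and its base set shares the cost of each move
among at least $\log m$ slots. Since the lighter queue is abandoned, an edge
can be removed from the lighter group without consulting that queue. The
expensive removals are those in the heavier group, and we will make them only
for edges whose tails lie in the lighter group. If the weights are $W'\le W$
and the batch has size polynomial in $W'$, Theorem~\ref{thm:queue} charges
each such tail about $1+\log\log W-\log\log W'$. The differences telescope
over the melds in which the tail takes part. Much smaller batches turn out to
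be negligible in total.

\section{Operations}\label{sec:ops}

We first describe the operations inside a queue, \emph{flush} and
\emph{rebalance}. We then describe the three operations on groups,
\emph{extend}, \emph{select} and \emph{meld}, and the order in which the
algorithm calls them.

\subsection{Flush}

A flush empties the buffer of a level into its buckets. It rests on the
following standard consequence of Fact~\ref{fact:split}.

\begin{lemma}\label{lem:distribute}
Given a set $X$ of keys and $q$ further keys called pivots, all distinct, we
can find the predecessor among the pivots of every key of $X$ in
$O(1+|X|+q^2)$ time.
\end{lemma}

\begin{proof}
Split all $z=|X|+q$ keys by Fact~\ref{fact:split}. Scan the pieces in order,
remembering the largest pivot in the earlier pieces, and compare each key
with every pivot in its own piece. There are at most
$q\sqrt z\le(q^2+z)/2$ such comparisons.
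\end{proof}

We flush level $i$ only when it is non-empty and has at most $4b_{i+1}+2b_i$
entries. If it has no bucket, its buffer becomes its only bucket. Otherwise
we apply Lemma~\ref{lem:distribute} to the buffer, with the least keys of the
buckets as pivots. Each entry joins the bucket of its predecessor, or the
first bucket if it has no predecessor.

Next we \emph{cut} every bucket that has more than $4b_i$ entries. By
\eqref{eq:b}, Fact~\ref{fact:split} splits it into pieces of size at most
$b_i$. We gather consecutive pieces into a new bucket until it has at least
$b_i$ entries, and repeat. A final remainder of fewer than $b_i$ entries
joins the preceding new bucket. The cut takes linear time, and each new
bucket has between $b_i$ and $3b_i$ entries.

\subsection{Rebalance}

\paragraph{Push.}
We push from level $i$ when it has more than $4b_{i+1}$ entries. We flush the
level, and detach buckets from the end of its list until at least $b_{i+1}$
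entries have been detached. We concatenate these buckets, without visiting
their entries, into one bucket. This becomes the first bucket of level $i+1$,
and its least key becomes $p_{i+1}$. Its size is less than
$b_{i+1}+4b_i\le2b_{i+1}$.

\paragraph{Pull.}
We pull from level $i\ge1$ only when it is the lowest non-empty level. We
flush the level and detach its first bucket. The dead entries of this bucket
are discarded, and the live ones are placed in the buffer of level $i-1$. We
set $p_i$ to the least key of the next bucket of level $i$, or to $p_{i+1}$
if there is none.

\paragraph{The queue operations.}
An insertion puts the new entry in the buffer of the level given by its key.
A decrease-key does the same and at the same time marks the old entry dead. A
batch deletion marks all its $k$ entries dead. After any of these we
rebalance in two stages.
\begin{enumerate}
\item If a level received a new entry and is now too large, we push from it.
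If that makes the next level too large, we push from that level, and so on.
\item While level $0$ has no live entry, we discard its entries and pull from
the lowest non-empty level. We stop if all levels are empty.
\end{enumerate}
Findmin scans level $0$, which has constant size, for its least live entry.

\subsection{Extend and Select}

To \emph{extend} by a vertex $u$ that lies in no group, we append the group
$\{u\}$ to the sequence. Each edge into $u$ is put in its own slot, with its
cost as offset. All other offsets are zero. Each packet of $K$ slots forms a
closed base set, which is inserted in a new queue. The short packet, if there
is one, goes in the open base set. Then we treat each vertex $x$ that touches
$\{u\}$, including $u$ itself. If the stack of $x$ is non-empty, we add $x$ to
the overlap list of the group of its top record. In either case we then put
the record for $\{u\}$ on the stack.

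To \emph{select} in the last group $Y$, we compare the minimum of its queue
with the value of its open base set, and descend through two small sets to a
slot. This gives an edge $e(Y)$ of least reduced cost among those entering
$Y$. We set $y(Y)=\bar c(e(Y))$ and subtract $y(Y)$ from the offset of the
header.

\subsection{Meld}

A meld replaces the last two groups $Z_{h-1}$ and $Z_h$ by their union. Call
them $A$ and $B$, in such a way that $W(A)\ge W(B)$. The union inherits the
header and the queue of $A$. The queue of $B$ is abandoned.

Whenever we vacate a slot or change its offset, we update the small sets of
its packet and of its base set, in $O(1)$ time. Whenever we give a node a new
parent, we change the node's offset so that the sum of the offsets from it to
the header stays the same. This also takes $O(1)$ time, and it changes no
value strictly below the node.

By Invariant~\ref{inv:records}, the overlap list $O$ of $Z_{h-1}$ consists of
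the vertices that touch both $A$ and $B$, and the top two records of each
such vertex are those for $A$ and $B$. The meld has five steps.
\begin{enumerate}
\item For each $x\in O\cap B$, vacate its slot in $A$. Delete the closed base
sets affected by this, if any, from the queue of $A$ \emph{in one batch}.
Reinsert those that are not vacant, with their new values.
\item For each $x\in O\cap A$, vacate its slot in $B$.
\item For each $x\in O\setminus(A\cup B)$, compare the reduced costs of its
two edges, and vacate its slot in $B$. If the edge from that slot is strictly
cheaper, store it in the slot of $x$ in $A$ in place of the other edge, and
lower the offset of this slot by the difference. If this lowers the value of
a closed base set of $A$, perform a decrease-key.
\item Make all base sets of $B$ children of the header of $A$. Insert the
non-vacant closed ones in the queue.
\item Move the packets of the lighter of the two open base sets into the
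heavier one, and remove the lighter one. If the resulting weight is at least
$K$, close this base set, insert it in the queue unless it is vacant, and
create an empty open base set with offset zero.
\end{enumerate}
Finally, for each $x\in O$ we replace its top two records by one: a marker if
$x\in A\cup B$, and otherwise its slot in $A$. The overlap list of the union
is empty.

\subsection{Scheduling the Operations}

We start by extending by $r$. While the last group $Y=Z_h$ is not $V$, we
select in $Y$, which is possible because $G$ is strongly connected. Let $x$
be the tail of $e(Y)$.
\begin{itemize}
\item If $x$ lies in no group, we extend by $x$.
\item Otherwise $x\in Z_j$ for some $j<h$, and we perform $h-j$ melds. We
record $Z_j\cup\dots\cup Z_h$ as a node of the \emph{contraction tree}, with
children $Z_j,\dots,Z_h$.
\end{itemize}
At the start of each iteration, the tail of $e(Z_i)$ lies in $Z_{i+1}$ for
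all $i<h$; both cases preserve this. Hence in the second case the edges
$e(Z_j),\dots,e(Z_h)$ join the children in a directed cycle.

The leaves of the contraction tree are the single vertices, and every other
node has at least two children. Each iteration selects in a new node. So the
loop ends after fewer than $2n$ iterations, having made $n$ extensions and
$n-1$ melds.

For a node $Y$ and a vertex $v\in Y$, define an edge set $T(Y,v)$ as follows.
It is empty if $Y$ is a leaf. Otherwise let $Y_1,\dots,Y_t$ be the children of
$Y$, with $v\in Y_1$, let $v_j$ be the head of $e(Y_j)$ for $j\ge2$, and put
\[
T(Y,v)=T(Y_1,v)\cup\bigcup_{j=2}^t\bigl(\{e(Y_j)\}\cup T(Y_j,v_j)\bigr).
\]
The algorithm outputs $T(V,r)$. To compute $T(Y,v)$, we walk up from the leaf
$v$ to $Y$ and recurse on the children that hang off this walk. Every node
lies on exactly one walk, so the output is produced in $O(n)$ time.

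\subsection{Correctness}

\begin{lemma}\label{lem:queue}
The queue operations terminate and maintain
Invariants~\ref{inv:order}--\ref{inv:head}. Immediately after a push from
level $i$, that level has more than $2b_{i+1}$ entries.
\end{lemma}

\begin{proof}
A flush keeps the buckets in order. Buckets never lose entries except by
being cut, so the bounds on their sizes hold after the cuts. A bucket created
by a push is placed first in its level and has a legal size there. A push or
pull begins by emptying the buffer, so it takes exactly the largest or the
smallest keys of the level, and the new separator satisfies
Invariant~\ref{inv:order}.

In the first stage, level $i$ gains either one entry or one bucket of at most
$2b_i$ entries. It therefore has at most $4b_{i+1}+2b_i$ entries when we push
from it, as the flush requires. The push removes between $b_{i+1}$ and
$2b_{i+1}$ entries, which leaves more than $2b_{i+1}$ and at most $4b_{i+1}$.
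A pull from level $i$ puts at most $4b_i$ entries in the empty level $i-1$.
Hence Invariant~\ref{inv:size} holds.

Every pull discards an entry or lowers its level, so the second stage ends,
and then Invariant~\ref{inv:head} holds. Together with
Invariant~\ref{inv:order}, it shows that findmin is correct.
\end{proof}

\begin{lemma}\label{lem:groups}
The algorithm maintains Invariants~\ref{inv:edges}--\ref{inv:weights}. All
reduced costs and all numbers $y(Y)$ lie in $[0,C]$, and all offsets and
values have $O(w)$ bits.
\end{lemma}

\begin{proof}
When we extend by $u$, no set containing $u$ has been assigned a number, and
the edges into $u$ have distinct tails. This gives
Invariant~\ref{inv:edges}. A vertex that touches $\{u\}$ is already in the
overlap lists of all the other groups it touches except the latest, and we
add it to that one. This gives Invariant~\ref{inv:records}.

A selection in $Y$ lowers the reduced costs of exactly the edges entering
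$Y$, all by the least of them. The change of the header's offset reflects
this. By induction, all reduced costs and all $y(Y)$ lie in $[0,C]$.

A meld changes no reduced cost. A stored edge fails to enter $A\cup B$
exactly when it goes from one of the two groups to the other. Its tail is
then in $O$, and the edge is removed in step 1 or 2. A tail outside $A\cup B$
has two stored edges exactly when it is in $O$, and step 3 keeps a cheaper
one. Steps 4 and 5 preserve the sums of offsets. Thus
Invariant~\ref{inv:edges} holds, and every change in the value of a closed
base set of $A$ has been reported to the queue. For the earlier groups,
touching a later group is unaffected by the meld, so
Invariant~\ref{inv:records} holds. Invariant~\ref{inv:weights} holds after an
extension by construction, and after a meld because two open base sets have
total weight less than $2K$.

Finally, consider the sum of the offsets from a node to its header. For a
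non-vacant slot it is a reduced cost. For a node other than a slot, it starts
at zero or at the offset of the header, and afterwards it changes only in
selections, by at most $C$ each. Its absolute value is therefore at most
$2nC$. Every offset and value in use is such a sum or a difference of two of
them.
\end{proof}

\begin{lemma}\label{lem:opt}
$T(V,r)$ is a minimum-cost arborescence rooted at $r$.
\end{lemma}

\begin{proof}
We show by induction that $T(Y,v)$ is an arborescence of $Y$ rooted at $v$,
and that for each node $X\subseteq Y$ of the contraction tree it has no edge
entering $X$ if $v\in X$, and exactly one otherwise. The edges
$e(Y_1),\dots,e(Y_t)$ join the children in a cycle. Omitting $e(Y_1)$ leaves
a path from $Y_1$ through all of them, which proves the first assertion. The
second is trivial for $X=Y$, and follows directly from the induction
hypothesis for $X\subseteq Y_1$. Let $X\subseteq Y_j$ with $j\ge2$. If
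$v_j\in X$, then $e(Y_j)$ is the only edge entering $X$. Otherwise the only
one is supplied by $T(Y_j,v_j)$.

For any arborescence $T$ rooted at $r$, the final reduced costs give
\[
c(T)=\sum_{e\in T}\bar c(e)+\sum_{X\ne V}y(X)\,
\bigl|\{e\in T: e\text{ enters }X\}\bigr|\ \ge\ \sum_{X\not\ni r}y(X),
\]
where $X$ ranges over the nodes of the contraction tree. Indeed, all terms
are non-negative, and $T$ enters every non-empty set that avoids $r$. A
selected edge has reduced cost zero just after its selection, and this can
neither increase nor become negative. So equality holds for $T=T(V,r)$.
\end{proof}

\section{Analysis of Amortized Running Time}\label{sec:analysis}

We first analyze a single queue and prove Theorem~\ref{thm:queue}. We then
add up the costs over all groups and prove Theorem~\ref{thm:main}.

Fix any sequence of operations on an initially empty queue. Let $N^*$ be the
number of entries that it creates, and let $P$ be the total size of the
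buckets detached by its pulls. Outside pushes and pulls, we spend $O(1)$ time
per operation, per entry and per pull.

\paragraph{Flush.}
By Lemma~\ref{lem:distribute}, flushing level $i$ with $q$ buckets costs
$O(1)$ per buffered entry, plus the cuts, plus an \emph{overhead} of
$O(1+q^2)$. Since $q\le1+(4b_{i+1}+2b_i)/b_i=O(\sqrt{b_i})$, the overhead is
$O(b_i)$.

A bucket created by a cut or a push starts with at most $3b_i$ entries. We
regard a bucket made from the buffer as starting empty. So when a bucket of
size $z>4b_i$ is cut, at least $z/4$ of its entries have come from the buffer
since its creation, and we charge the $O(z)$ time to these arrivals. Entries
are placed in buffers at most $N^*+P$ times. Apart from their overheads, all
flushes therefore take $O(N^*+P)$ time.

\paragraph{Push.}
A push from level $i$ takes $O(b_i)$ time, including the overhead of its
flush and the allocation of a new level if one is needed. It removes at least
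$b_{i+1}$ entries from levels $0,\dots,i$. Together, these levels gain
entries only through the creation of entries and through pulls from level
$i+1$. Hence there are at most $(N^*+P)/b_{i+1}$ such pushes. By
\eqref{eq:b}, all pushes take time
\[
O\Bigl((N^*+P)\sum_{i\ge0}\frac{b_i}{b_{i+1}}\Bigr)=O(N^*+P).
\]

\paragraph{Pull.}
If level $i$ has at least two buckets after the flush, the detached bucket
has at least $b_i$ entries, which covers the overhead. Otherwise the overhead
is $O(1)$. So all pulls take $O(P)$ time, and it remains to bound $P$. For a
batch of $k$ deletions made when $N$ entries have been created, define
\[
f(k,N)=\sum_{i\ge1:\ b_i\le N}\min\{k,b_i\}.
\]

\begin{lemma}\label{lem:pull}
$P=O\bigl(N^*+\sum f(k,N)\bigr)$, where the sum is over all batches.
\end{lemma}

\begin{proof}
The dead entries of a detached bucket are discarded, so they contribute at
most $N^*$ to $P$. We count the live ones.

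Fix $i\ge1$. An \emph{event} is a push from level $i-1$ or a pull from level
$i$. The first event is a push, since $p_i=+\infty$ until then. A
\emph{phase} is the interval between two consecutive events, the second of
which is a pull. If a phase follows a pull, its \emph{load} is the number of
live entries moved by that pull. If it follows a push, its load is $b_i$.
Every load is at most $4b_i$.

The number of live entries pulled from level $i$ is at most four times the
total load. To see this, take a maximal run of consecutive events that are
pulls. Each pull but the last is accounted for by the phase after it. The
last one moves at most $4b_i$ entries, and is accounted for by the phase of
load $b_i$ that precedes the run.

We claim that during a phase of load $\ell$, either at least $\ell$ items are
deleted, or at least $\ell$ dead entries are discarded from level $i-1$. Let
$\lambda$ be the number of live entries in the levels below $i$. An insertion
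does not lower $\lambda$. Neither does a decrease-key, because the new entry
lies in the same level as the old one or in a lower level. Pushes and pulls
that are not events leave $\lambda$ unchanged. Thus within a phase only
deletions lower $\lambda$, by at most one per item. At the end of the phase,
all levels below $i$ are empty.

If the phase follows a pull, then $\lambda=\ell$ at its start, and the claim
follows. If it follows a push, then by Lemma~\ref{lem:queue} level $i-1$
starts with more than $2b_i$ entries. If at least $b_i$ of them are live, we
argue as before. Otherwise at least $b_i$ are dead. Dead entries never move
down, and nothing is pushed from level $i-1$ during the phase, so they are
all discarded from that level. This proves the claim.

An entry is discarded at most once, from one level. So, over all $i$, the
phases of the second kind have total load at most $N^*$. For a phase of the
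first kind, with batches of sizes $k_1,k_2,\dots$, we have
\[
\ell\le\min\Bigl\{\sum_jk_j,\ 4b_i\Bigr\}\le4\sum_j\min\{k_j,b_i\}.
\]
A batch marks all its entries before any rebalancing, so it lies in at most
one phase for each $i$. If it does lie in one, a push from level $i-1$ has
already taken place, and so $b_i\le N$. Summing over $i$ proves the lemma.
\end{proof}

We have shown that the queue spends $O(1)$ amortized time per operation, plus
$O(f(k,N))$ per batch. In $f(k,N)$, the terms with $b_i\le k$ sum to $O(k)$,
and by \eqref{eq:b} there are $O(1+\log\frac{\log2N}{\log2k})$ other terms.
The space is linear in the number of entries created. This proves
Theorem~\ref{thm:queue}.

\paragraph{Extend and select.}
We now turn to the whole algorithm, and set the terms $f(k,N)$ aside until
the end. Extending by $u$ takes time proportional to the in-degree of $u$,
and a selection takes $O(1)$ time. The total is $O(m)$.

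\paragraph{Removing edges.}
In steps 1--3 of a meld, each vertex of the overlap list costs $O(1)$ time
and causes one slot to be vacated. A vacant slot is never filled again. Over
all melds these steps take $O(m)$ time.

\paragraph{Moving base sets.}
By Invariant~\ref{inv:weights}, step 4 takes $O(1+W(B)/K)$ time. Each time a
slot belongs to the lighter group $B$, the weight of its group at least
doubles. Hence $\sum W(B)\le m\log m\le mK$, and the total is $O(m)$.

\paragraph{Moving packets.}
Step 5 takes $O(1)$ time per packet moved, and $O(1)$ time besides. Only
short packets are moved, and there are at most $n$ of them. A move at least
doubles the weight of the packet's base set, and the packet stays in its base
set once this weight reaches $K$. The total is
$O(n+n\log K)=O(n\log\log n)$.

\paragraph{Batch deletions.}
Each meld makes at most one batch deletion. The following lemma bounds the
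cost that we set aside.

\begin{lemma}\label{lem:batches}
Over all melds, $\sum f(k,N)=O(m+n\log\log n)$.
\end{lemma}

\begin{proof}
Consider the batch in a meld of $A$ and $B$, with $W(A)\ge W(B)$. Each base
set in the batch has lost an edge whose tail is in $B$, and these tails are
distinct by Invariant~\ref{inv:edges}. Hence $k\le|B|$. Since slots are
vacated only once, we also have $\sum k\le m$ over all melds.

Next, $N\le2W(A)$. The batch is the first queue operation of the meld, so
every entry of the queue of $A$ was created earlier. It was created either by
the first insertion of a closed base set of $A$ in this queue, or by a
reinsertion or decrease-key. There are at most $W(A)$ entries of the first
kind. Each entry of the second kind can be assigned to a slot vacated in the
same step. These slots are distinct and now belong to $A$, so there are at
most $W(A)$ of them too.

It thus suffices to sum $\min\{k,b_i\}$ over all melds and all $i$ with
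$b_i\le2W(A)$. We divide these terms into three classes.

\emph{Terms with $b_i\le k^2$.} For a fixed meld, those with $b_i\le k$ sum
to $O(k)$, and by \eqref{eq:b} only $O(1)$ indices satisfy $k<b_i\le k^2$.
This class contributes $O(\sum k)=O(m)$.

\emph{Terms with $k^2<b_i\le2W(B)$.} Fix $i$ and let $t=b_i/2$. Both groups
have weight at least $t$. The quantity $\sum_Z\max\{0,W(Z)/t-1\}$, summed
over the current groups, starts at zero, never decreases, and is at most
$m/t$. Each such meld raises it by one, so there are at most $2m/b_i$ such
melds. Each has $k<\sqrt{b_i}$. This class contributes at most
$\sum_i2m/\sqrt{b_i}=O(m)$.

\emph{The remaining terms.} These satisfy $2W(B)<b_i\le2W(A)$. Fix $i$. The
term is at most $k\le|B|$, so we charge one unit to each vertex of $B$. From
this meld on, the group of such a vertex has weight at least $b_i/2$, and the
vertex is never charged again for this $i$. Only indices with
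$b_i\le2m\le2n^2$ occur, and there are $O(\log\log n)$ of them. This class
contributes $O(n\log\log n)$.
\end{proof}

Adding these bounds gives a running time of $O(m+n\log\log n)$. The
algorithm creates $O(m)$ tree nodes, records and queue entries in total, and
the small sets hold $O(m)$ elements at any time, so the space is $O(m)$.
Together with Lemma~\ref{lem:opt}, this proves Theorem~\ref{thm:main}.

\end{document}
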